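\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warn}[theorem]{Warning}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
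\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Cfb}{\mathscr{C}}
\newcommand{\fusion}{\tbinom{M^3}{M^1\;M^2}}
\newcommand{\Fusion}{\mathfrak{I}\fusion}
\newcommand{\Lz}{L_{(0)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\title{Twisted conformal blocks of vertex operator algebras:\\ the Fusion Rules Theorem for arbitrary automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Fusion Rules Theorem for twisted modules over a vertex operator algebra $V$ with no restriction on the twisting automorphisms: they need not commute, have finite order, or act semisimply. To a $g_1$-twisted module we attach a bimodule over $g_1g_2$- and $g_2$-twisted Zhu algebras, defined by explicit relations, and show that it computes the twisted intertwining operators among arbitrary lower-bounded modules. We also determine when the formula can be truncated at a given level. As applications, we show that twisted fusion rules are finite and twisted tensor products exist whenever $V$ is $C_2$-cofinite and of CFT-type, and we compute all twisted fusion rules for $\widehat{\mathfrak{sl}}_2$ at positive integral levels.

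\medskip\noindent
\textbf{Keywords:} vertex operator algebra, twisted intertwining operator, Zhu algebra, Riemann--Hilbert correspondence.

\noindent\textbf{MSC Classification:} 17B69, 81T40.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the fusion rules among twisted modules over a \emph{vertex operator algebra} (VOA) $V$. Our goal is a \emph{Fusion Rules Theorem} that is valid for every pair of automorphisms of $V$ and for all lower-bounded modules.

For untwisted modules, Frenkel and Zhu \cite{FZ} proposed to compute the space $\Fusion$ of intertwining operators from a bimodule $A(M^1)$ over \emph{Zhu's algebra} and the bottom levels of $M^2$ and $M^3$. Li \cite{Li99} proved their formula when $M^2$ and $(M^3)'$ are \emph{generalized Verma modules}, and showed that it fails without a hypothesis of this kind. Huang \cite{H22} later treated arbitrary lower-bounded modules by means of algebras of infinite matrices. The relations of his bimodule are defined through the intertwining operators themselves.

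Now let $M^i$ be $g_i$-twisted, with $g_3=g_1g_2$. Gao, Liu and Zhu \cite[Theorem 6.5]{GLZ1} proved that
\begin{equation}\label{eq:GLZ}
\Fusion\cong\big(M^3(0)^*\otimes_{A_g(V)}A_g(M^1)\otimes_{A_g(V)}M^2(0)\big)^*
\end{equation}
when $g_1=1$, $g_2=g_3=g$ has finite order, and $M^2$ and $(M^3)'$ are generalized Verma modules. Their sequel \cite{GLZ2} also covers the case where each $g_i$ generates the same finite cyclic group. For commuting automorphisms of finite order, Y.~Zhu \cite{Z24} obtained a version for strongly rational $V$, and S.~Xu \cite{Xu26} extended Huang's matrix formula. To our knowledge these are the most general results available. In all of them the group $\langle g_1,g_2\rangle$ is finite and abelian.

Twisted modules make sense for every automorphism \cite{H10,Bak}, and intertwining operators among them are defined by an analytic \emph{duality property} \cite{H18,DH}. If $g_1$ and $g_2$ do not commute, $V$ has no simultaneous eigenspace decomposition, and X.~Xu's \emph{Jacobi identity} \cite{X95} is not available. For finite $\langle g_1,g_2\rangle$, Du \cite{Du} recently derived a Jacobi-type identity from a branched cover of $\PP^1$. As he points out, it is weaker than duality when the group is nonabelian. For infinite $\langle g_1,g_2\rangle$ there is no finite cover to work on.

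We use instead the local system on $\PP^1\setminus\{0,1,\infty\}$ with fiber $V$ and monodromies $g_1,g_2$. Its sections of moderate growth form a vertex algebra $\cV$, and the \emph{Riemann--Hilbert correspondence} supplies enough of them. Each section gives a residue identity, and the solutions of these identities form a space $\Cfb(M^1,M^2,M^3)$ of \emph{conformal blocks}, in the spirit of \cite{FS}. Our first main theorem (Theorem~\ref{thm:I=C}) says that these identities are equivalent to the duality property.

Our second main theorem (Theorem~\ref{thm:FRT}) is the fusion rules formula. Let $A_g^m(V)$ be the twisted Zhu algebra of level $m$, which acts on the part $M({\le}m)$ of degree at most $m$ of a $g$-twisted module. From $\cV$ we define a bimodule $A^{n,m}(M^1)$ as a direct sum of explicit quotients of $M^1$. For \emph{arbitrary} $V$, $g_1$ and $g_2$ we prove
\begin{equation}\label{eq:main}
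\Fusion\cong\Hom_{A^n_{g_3}(V)}\Big(A^{n,m}(M^1)\otimes_{A^m_{g_2}(V)}M^2({\le}m),\ M^3({\le}n)\Big).
\end{equation}
With $n=m=\infty$, this holds for all lower-bounded generalized modules. At finite levels it holds whenever $M^2$ is \emph{$m$-induced}, that is, has generators and relations in degrees at most $m$, and $M^3$ satisfies the dual condition of being \emph{$n$-coinduced}. The case $n=m=0$ is the classical form of the theorem and contains \eqref{eq:GLZ}. Writing $\Cfb^{n,m}$ for the right-hand side of \eqref{eq:main}, we have the following diagram without any such hypothesis:
\[
\begin{tikzcd}[column sep=large,row sep=large]
\Fusion\arrow[r,"\cong","\text{Theorem \ref{thm:I=C}}"']\arrow[d] & \Cfb(M^1,M^2,M^3)\arrow[d]\\
\Cfb^{n,m}(M^1,M^2,M^3)\arrow[r,"\cong","\text{Theorem \ref{thm:restricted}}"'] & \Cfb(M^1,\Ind_mM^2,\Coind_nM^3).
\end{tikzcd}
\]
Each of the two conditions is necessary if the truncation is to compute the conformal blocks for every choice of the other modules (Proposition~\ref{prop:sharp}). The key step of the proof adapts Li's \emph{regular representation} \cite{Li02,Li01} to $\cV$. For automorphisms of finite order, that method was developed in \cite{LS} and applied to bimodules in \cite{Z25}.

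As an application, let $V$ be $C_2$-cofinite and of CFT-type. We show that \eqref{eq:main} holds for all modules at one finite level, that the fusion rules among finitely generated twisted modules are finite, and that such modules have tensor products (Theorem~\ref{thm:finite}). Tensor products were previously constructed for abelian groups by Huang \cite{H26}, and for finite groups, together with the full crossed braided structure, by S.~Xu \cite{Xu26b} and Riesen \cite{Rie} under further hypotheses on $V$. Here the group is arbitrary, but we do not address associativity. Finally, we determine the fusion rules among all irreducible twisted modules of the simple affine VOAs of type $A_1$ at positive integral levels (Theorem~\ref{thm:sl2}).

The sections are arranged as follows. In \S\ref{sec2} we construct $\cV$ and identify intertwining operators with conformal blocks. In \S\ref{sec3} we construct the regular representation. In \S\ref{sec4} we define the bimodules, prove \eqref{eq:main}, and treat the $C_2$-cofinite case. The examples are in \S\ref{sec5}.

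\subsection*{Convention}
A term appears in \textbf{bold} where it is defined. The ground field is $\C$. We order $\C$ \emph{lexicographically}, first by real part and then by imaginary part, and all inequalities between degrees or weights refer to this order. For a series in $t$, $\Res$ denotes the coefficient of $t^{-1}$, also when the series is an expansion at $\infty$.

\section{Space of twisted conformal blocks}\label{sec2}

\subsection{Preliminaries}

\emph{From now on, $(V,Y,\vac,\omega)$ is a VOA with finite-dimensional weight spaces $V_p$, the automorphisms $g_1,g_2\in\Aut(V)$ are arbitrary, and $g_3=g_1g_2$.}

\subsubsection*{Twisted modules and the Jacobi identity}

Let $\cO$ be a commutative algebra of functions or series in $t$ that is closed under $\partial=d/dt$. Then $V\otimes\cO$ is a vertex algebra with products
\begin{equation}\label{eq:product}
f_{[n]}h=\sum_{i\ge0}\frac1{i!}(\partial^if)_{(n+i)}h,
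\end{equation}
where the products on the right are those of $V$, extended $\cO$-linearly. Elements of $V_p\otimes\cO$ have \textbf{weight} $p$. With $Y[f,x]h=\sum_nf_{[n]}h\,x^{-n-1}$, we have
\begin{equation}\label{eq:scalars}
Y[rf,x]\,r'h=r(t+x)\,r'(t)\,Y[f,x]h\qquad(r,r'\in\cO).
\end{equation}

For $g\in\Aut(V)$, let $V^{[\alpha]}$ be the generalized eigenspace of $g$ with eigenvalue $e^{2\pi\iu\alpha}$. Write the unipotent part of $g$ as $e^{2\pi\iu\cN}$, where $\cN$ is a locally nilpotent derivation. Let $\cL(V,g)$ be the vertex subalgebra of $V\otimes\C[t^{\C},\log t]$ consisting of the $f$ with $f(e^{2\pi\iu}t)=gf(t)$. It is spanned by the elements $t^{\alpha+\cN}a$ with $\alpha\in\C$ and $a\in V^{[\alpha]}$. It is graded by the \textbf{degree}
\[
\deg(t^{\alpha+\cN}a)=p-\alpha-1\qquad(a\in V_p\cap V^{[\alpha]}),
\]
and $\deg(tf)=\deg f-1$, $\deg(f_{[n]}h)=\deg f+\deg h-n$.

\begin{definition}
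A \textbf{weak $g$-twisted module} is a module $M$ over the vertex algebra $\cL(V,g)$ such that $Y_M(tf,z)=zY_M(f,z)$.
\end{definition}

The twisted vertex operators $Y_M(a,z)$, $a\in V$, are recovered from $Y_M(t^{\alpha+\cN}a,z)=Y_M(z^{\alpha+\cN}a,z)$. This substitution turns the Jacobi identity of $\cL(V,g)$ into the twisted Jacobi identity of \cite{Bak,HY}, and into that of \cite{DLM} if $g$ has finite order. So the notion is the usual one.

We use the same letter for $f$ and its \textbf{mode} $\Res Y_M(f,z)$, so that $Y_M(f,z)=\sum_{i\in\Z}(t^if)z^{-i-1}$. By \eqref{eq:scalars}, the module axioms amount to the truncation $Y_M(f,z)u\in M((z))$ and the operator identities
\begin{equation}\label{eq:Jac}
t^i\vac=\delta_{i,-1},\qquad
\sum_{i\ge0}(-1)^i\binom ni\Big((t^{n-i}f)(t^ih)-(-1)^n(t^{n-i}h)(t^if)\Big)=f_{[n]}h\quad(n\in\Z).
\end{equation}
A \textbf{right weak module} $W$ is defined by the same identities, with operators acting on the right and $\lambda Y_W(f,z)\in W((z^{-1}))$. On either side, the usual delta-function calculation shows that the second family in \eqref{eq:Jac} is equivalent to
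\begin{equation}\label{eq:LP}
\begin{gathered}
G(z,w):=(z-w)^NY(f,z)Y(h,w)=(z-w)^NY(h,w)Y(f,z),\\
G(w+x,w)=x^NY(Y[f,x]h,w)
\end{gathered}
\end{equation}
for all $f,h$ and all $N$ large in terms of $f$ and $h$. By \eqref{eq:scalars}, these identities persist when the fields are extended linearly over $\C((t))$ on a left module, or over $\C((t^{-1}))$ on a right module.

The next fact is standard; compare \cite[Proposition 4.5.7]{LL}.

\begin{lemma}\label{lem:single}
Let $u$ be a vector in a left or right weak module, and let $f,h$ be homogeneous. The image of $u$ under $fh$ is a linear combination of its images under modes of degree $\deg f+\deg h$.
\end{lemma}
\begin{proof}
Let $\mu$ be a functional vanishing on the latter images. Apply $Y(f,z)Y(h,w)$ to $u$, then apply $\mu$, and let $B\in z^{-2}\C((w/z))$ be the part of total degree $-2$. By \eqref{eq:LP}, $(z-w)^NB$ is a Laurent polynomial. Its Taylor coefficients along $z=w$ are given by the modes $t^{-j}f_{[j]}h$, which have degree $\deg f+\deg h$. They therefore vanish, and $B=0$. The coefficient of $z^{-1}w^{-1}$ in $B$ is the value of $\mu$ on the image of $u$ under $fh$.
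\end{proof}

An \textbf{admissible} module is a weak module with a grading $M=\bigoplus_{l\in\C,\,l\ge0}M(l)$ such that $fM(l)\subseteq M(l+\deg f)$. Its graded dual $M'$ is a right weak module. We put $M({\le}m)=\bigoplus_{l\le m}M(l)$ and $\widehat M=\prod_lM(l)$.

Since $\Lz$ is the mode of $t\omega$, we get from \eqref{eq:Jac}
\begin{equation}\label{eq:L0}
[\Lz,f]=(\deg f-\cN)f.
\end{equation}
Hence $f$ maps the generalized $\Lz$-eigenspace $M_\nu$ into $M_{\nu+\deg f}$. A \textbf{generalized module} is a weak module with $M=\bigoplus_{\nu\ge c}M_\nu$ for some $c\in\C$; thus our generalized modules are always lower-bounded. Any such $c$ gives an admissible grading $M(l)=M_{c+l}$, and we use only gradings of this form on generalized modules.

\subsubsection*{Twisted Zhu algebras and induced modules}

Let $\cA_g$ be the algebra generated by orthogonal idempotents $e_l$ ($l\ge0$) and elements $e_{l+d}fe_l$, linear in $f\in\cL(V,g)$ of degree $d$. Its relations are the identities \eqref{eq:Jac} multiplied on the right by $e_l$, where $e_l:=0$ for $l<0$. These relations are finite sums. By construction, the $\cA_g$-modules $M=\bigoplus_le_lM$ are exactly the admissible modules. For $0\le m\le\infty$, the \textbf{twisted Zhu algebra of level $m$} is
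\[
A^m_g(V)=\bigoplus_{k,l\le m}e_k\cA_ge_l .
\]
It is an analogue of the matrix algebras of \cite{H22,Xu26}. By Lemma~\ref{lem:single} applied to $\cA_ge_l$, the space $e_k\cA_ge_l$ is spanned by the modes of degree $k-l$. In particular, $A^0_g(V)$ is the space of zero modes, modulo those that vanish on the bottom level of every admissible module. For $g$ of finite order it is therefore the algebra $A_g(V)$ of \cite{DLM}.

For an admissible module $M$, put
\[
\Ind_mM=\Big(\bigoplus_{l\le m}\cA_ge_l\Big)\otimes_{A^m_g(V)}M({\le}m),\qquad
\Coind_mM=\bigoplus_{l\ge0}\Hom_{A^m_g(V)}\Big(\bigoplus_{k\le m}e_k\cA_ge_l,\,M({\le}m)\Big).
\]
For every admissible $W$ we have
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom_{\cA_g}(\Ind_mM,W)&=\Hom_{A^m_g(V)}(M({\le}m),W({\le}m)),\\
\Hom_{\cA_g}(W,\Coind_mM)&=\Hom_{A^m_g(V)}(W({\le}m),M({\le}m)).
\end{aligned}
\end{equation}
The canonical maps $\Ind_mM\to M\to\Coind_mM$ are bijective in degrees $\le m$. By \eqref{eq:adj}, a direct summand of $\Ind_mM$ or $\Coind_mM$ that vanishes in degrees $\le m$ is zero.

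\begin{definition}
$M$ is \textbf{$m$-induced} if the first of these maps is bijective, and \textbf{$m$-coinduced} if the second is.
\end{definition}

Both conditions are vacuous for $m=\infty$. A module is $m$-induced exactly when it has a presentation with generators and relations in degrees $\le m$. In particular, the $0$-induced modules are the \emph{generalized Verma modules}. If all $M(l)$ are finite-dimensional, then $M$ is $m$-coinduced exactly when the right module $M'$ is $m$-induced.

\subsection{Sections on the three-pointed projective line}

Let $X=\C\setminus\{0,1\}$ and $R=\C[z,z^{-1},(z-1)^{-1}]$. Let $\HH$ be the \emph{lower} half-plane, on which $\log z$ and $\log(z-1)$ have imaginary part in $(-\pi,0)$. Let $\gamma_1$ and $\gamma_0$ be loops based in $\HH$ that approach $1$ and $0$, respectively, within $\HH$, circle the point once counterclockwise, and return. A large counterclockwise circle is homotopic to $\gamma_1$ followed by $\gamma_0$. The three punctures carry the following data:
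\[
\begin{array}{c|c|c|c}
\pp & t & K_\pp & \cL_\pp\\\hline
1 & z-1 & \C((z-1)) & \cL(V,g_1)\\
0 & z & \C((z)) & \cL(V,g_2)\\
\infty & z & \C((z^{-1})) & \cL(V,g_3)
\end{array}
\]
Put $\widehat\cL_\pp=K_\pp\otimes_{\C[t^{\pm1}]}\cL_\pp$. Its elements are series of homogeneous \textbf{terms}, whose degrees lie in finitely many cosets of $\Z$. The degrees are bounded above for $\pp=0,1$ and below for $\pp=\infty$.

\begin{definition}
Let $\cV_p$ be the space of holomorphic maps $f\colon\HH\to V_p$ with the following properties:
\begin{itemize}
\item $f$ continues along every path in $X$, and its continuations along $\gamma_1$ and $\gamma_0$ are $g_1f$ and $g_2f$;
\item $f$ has \emph{moderate growth}: near each $\pp$ it is a finite combination of elements of $\cL_\pp$ with coefficients meromorphic at $\pp$.
\end{itemize}
The elements of $\cV=\bigoplus_p\cV_p$ are called \textbf{sections}. The expansion of $f$ at $\pp$ is denoted by $f^\pp\in\widehat\cL_\pp$.
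\end{definition}

Continuation along the large circle sends $f$ to $g_1g_2f$, in agreement with the last row of the table. The space $\cV$ is an $R$-module and a vertex algebra under \eqref{eq:product}, and the expansions are homomorphisms.

\begin{lemma}\label{lem:RH}
\begin{enumerate}
\item[(i)] $\cV_p$ has an $R$-basis whose values at each point, on each branch, form a basis of $V_p$. Moreover, $K_\pp\otimes_R\cV\cong\widehat\cL_\pp$ for each puncture $\pp$.
\item[(ii)] Given $\xi\in\cL_\infty$ and $\eta\in\cL_0$ of weight $p$, and $k,l\in\C$, there is $f\in\cV_p$ such that $f^\infty-\xi$ has only terms of degree $>k$ and $f^0-\eta$ has only terms of degree $<-l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Holomorphic maps with the prescribed monodromy are the sections of a holomorphic vector bundle on $X$. Choose a $\C[t^{\pm1}]$-basis of the weight $p$ part of $\cL_\pp$. It is a frame of the bundle on a punctured neighborhood of $\pp$. Declaring it a frame at $\pp$ extends the bundle to $\PP^1$, as in \cite{Del}. Then $\cV_p$ is the space of meromorphic sections without poles on $X$. By the Birkhoff--Grothendieck theorem \cite{Gro}, a holomorphic vector bundle on $\PP^1$ is a direct sum of line bundles $\cO_{\PP^1}(n_i)$. Each of these has a meromorphic section with no zeros or poles on $X$, and these sections form the required basis. Part (ii) follows from (i), because $R$ is dense in $K_0\times K_\infty$.
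\end{proof}

\subsection{Conformal blocks and intertwining operators}

For $f\in\cV$, the mode $f^1$ acts on weak $g_1$-twisted modules and $f^0$ acts on weak $g_2$-twisted modules. If $M^3$ is an admissible $g_3$-twisted module, then $f^\infty$ acts on $\widehat{M^3}$, since only finitely many terms contribute to each component.

\begin{definition}
Let $M^1$ be a weak $g_1$-twisted module, and let $M^2$ and $M^3$ be admissible $g_2$- and $g_3$-twisted modules. A \textbf{conformal block} is a linear map $F\colon M^1\otimes M^2\to\widehat{M^3}$ such that
\begin{equation}\label{eq:block}
f^\infty F(v\otimes u)=F(f^1v\otimes u)+F(v\otimes f^0u)\qquad(f\in\cV,\ v\in M^1,\ u\in M^2).
\end{equation}
The space of conformal blocks is denoted by $\Cfb(M^1,M^2,M^3)$.
\end{definition}

The following is the duality formulation of \cite{H18,DH}, written with $w$ held fixed.

\begin{definition}\label{def:IO}
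Let $M^i$ be generalized $g_i$-twisted modules. A \textbf{twisted intertwining operator} of type $\fusion$ is a linear map $I(\cdot,w)\colon M^1\otimes M^2\to M^3[\log w]\{w\}$ such that the component of $I(v,w)u$ in each $M^3_\nu$ is a finite sum and the following hold.
\begin{itemize}
\item \textbf{$L_{(-1)}$-derivative property}: $I(L_{(-1)}v,w)=\frac{d}{dw}I(v,w)$.
\item \textbf{Duality}: Fix a value of $\log w$, and let $a\in V$ and $u'\in(M^3)'$. The series
\[
\langle u',Y(a,z)I(v,w)u\rangle,\qquad\langle u',I(v,w)Y(a,z)u\rangle,\qquad\langle u',I(Y(a,z-w)v,w)u\rangle
\]
converge absolutely for $|z|>|w|$, $0<|z|<|w|$ and $0<|z-w|<|w|$, respectively. There is a multivalued holomorphic function on $\C\setminus\{0,w\}$ with a branch on $w\HH$ that agrees with all three sums. Here $\log z=\log w+\log(z/w)$ and $\log(z-w)=\log w+\log(z/w-1)$.
\end{itemize}
These operators form the space $\Fusion$, whose dimension is the \textbf{fusion rule} $N\fusion$.
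\end{definition}

\begin{warn}
As in \cite{HLZ}, the degree in $\log w$ may depend on the power of $w$, whereas \cite{DH} requires it to be bounded. By \eqref{eq:IfromF} below, the two conventions agree if the Jordan blocks of $\Lz$ on $M^3$ have bounded size. We also impose no axiom on products of several vertex operators. Their convergence and regularity are automatic; see Remark~\ref{rem:npoint}.
\end{warn}

We can now prove the first main theorem.

\begin{theorem}\label{thm:I=C}
For generalized modules $M^1,M^2,M^3$, evaluation at $\log w=0$ is an isomorphism $\Fusion\cong\Cfb(M^1,M^2,M^3)$. Its inverse sends $F$ to
\begin{equation}\label{eq:IfromF}
I(v,w)u=w^{\Lz}F(w^{-\Lz}v\otimes w^{-\Lz}u).
\end{equation}
\end{theorem}
\begin{proof}
Let $F\colon M^1\otimes M^2\to\widehat{M^3}$ be any linear map. We first show that \eqref{eq:block} is equivalent to duality at $\log w=0$. Fix $u',v,u$. For $f\in\cV$, consider
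\begin{gather*}
\phi_\infty(f)=\langle u',Y(f^\infty,z)F(v\otimes u)\rangle\in K_\infty,\qquad
\phi_0(f)=\langle u',F(v\otimes Y(f^0,z)u)\rangle\in K_0,\\
\phi_1(f)=\langle u',F(Y(f^1,z-1)v\otimes u)\rangle\in K_1.
\end{gather*}
These are $R$-linear in $f$. So \eqref{eq:block} says that $\Res r\phi_\infty(f)=\Res r\phi_1(f)+\Res r\phi_0(f)$ for all $r\in R$ and all $f$. By the \emph{strong residue theorem} \cite[\S9.2]{FBZ}, this holds if and only if, for each $f$, the three series are the expansions of one element $\phi(f)\in R$.

Assume duality, and let $\Phi(z)(a)$ be the resulting function, which is linear in $a\in V_p$. For $f\in\cV_p$, the multivalued function $\Phi(z)(f(z))$ has a branch on $\HH$ that agrees near each $\pp$ with the Laurent series $\phi_\pp(f)$. Its monodromy along $\gamma_0$ and $\gamma_1$ is therefore trivial, and it is meromorphic at the punctures. Hence it lies in $R$, and $F$ is a conformal block.

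Conversely, let $F$ be a conformal block and $a\in V_p$. Write $a=\sum_ic_i(z)f_i(z)$ in the basis of Lemma~\ref{lem:RH}(i). The $c_i$ are multivalued holomorphic functions on $X$. At each puncture they are finite sums of terms $t^\alpha(\log t)^j$ times a Laurent series in $K_\pp$, and these series converge on all of $|z|>1$, $0<|z|<1$ or $0<|z-1|<1$. The three series in the duality property are the expansions of $\sum_ic_i\,\phi(f_i)$. This proves duality at $\log w=0$.

It remains to vary $w$. For any $I$ satisfying duality, the residue theorem applied with $a=\omega$ gives
\begin{equation}\label{eq:L0I}
[\Lz,I(v,w)]=I\big((wL_{(-1)}+\Lz)v,w\big).
\end{equation}
Given \eqref{eq:L0I}, the derivative property is equivalent to
\[
w\tfrac d{dw}I(v,w)=[\Lz,I(v,w)]-I(\Lz v,w),
\]
and this differential equation is equivalent to \eqref{eq:IfromF} with $F=I(\cdot,1)$. So evaluation is injective. If $F$ is a conformal block, define $I$ by \eqref{eq:IfromF}. By \eqref{eq:L0}, $w^{\Lz}Y(a,z)w^{-\Lz}=Y(w^{\Lz}a,wz)$ on all three modules. Hence duality at $\log w=0$ implies duality for every value of $\log w$, and the derivative property follows from \eqref{eq:L0I}.
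\end{proof}

\begin{remark}
If $g_1$ and $g_2$ commute and have finite order, then $\cV$ is spanned by sections $z^\beta(z-1)^\alpha a$ with $a$ a simultaneous eigenvector. In that case \eqref{eq:block} is the component form at $w=1$ of the Jacobi identity of \cite{X95}, with $(-1)^\alpha=e^{-\pi\iu\alpha}$. If $\Lz$ acts semisimply on the three modules, \eqref{eq:IfromF} contains no logarithms. Thus Definition~\ref{def:IO} extends the definition used in \cite{GLZ1}.
\end{remark}

\section{Reconstructing the actions at \texorpdfstring{$0$ and $\infty$}{0 and infinity}}\label{sec3}

Fix a weak $g_1$-twisted module $M$. In this section we show that a subspace of $M^*$ carries commuting $g_2$- and $g_3$-twisted actions. The construction follows Li's \cite{Li02}, with $\cV$ in place of $V$. For $\lambda\in M^*$, $f\in\cV$ and $v\in M$, put
\[
S_\lambda(f;v)=\langle\lambda,Y_M(f^1,z-1)v\rangle\in K_1 .
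\]

\begin{definition}
The \textbf{regular representation} $\cD(M)$ consists of those $\lambda\in M^*$ such that, for each $f\in\cV$, all $S_\lambda(f;v)$ lie in $R$ and have poles at $0$ and $\infty$ of order bounded independently of $v$.
\end{definition}

For $\lambda\in\cD(M)$ and $\pp\in\{0,\infty\}$, define a Laurent series $Y_\pp(f,z)\lambda$ with coefficients in $M^*$ by letting $\langle Y_\pp(f,z)\lambda,v\rangle$ be the expansion of $S_\lambda(f;v)$ at $\pp$. This is $R$-linear in $f$. By Lemma~\ref{lem:RH}(i), it extends $K_\pp$-linearly to $\widehat\cL_\pp\supseteq\cL_\pp$.

\begin{theorem}\label{thm:regular}
The fields $Y_0$ make $\cD(M)$ a weak $g_2$-twisted module, and the fields $Y_\infty$, written on the right, make it a right weak $g_3$-twisted module. The two actions commute, and
\begin{equation}\label{eq:ressum}
\langle\lambda f^\infty,v\rangle=\langle\lambda,f^1v\rangle+\langle f^0\lambda,v\rangle\qquad(f\in\cV).
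\end{equation}
\end{theorem}
\begin{proof}
Formula \eqref{eq:ressum} is the residue theorem for $S_\lambda(f;v)$, and the vacuum property holds because $S_\lambda(\vac;v)=\langle\lambda,v\rangle$. Fix $f,h\in\cV$, and take $N$ as in \eqref{eq:LP} for the action of $f^1,h^1$ on $M$.

\emph{Step 1: two-point functions.} Put
\begin{align*}
G(z,w)&=(z-w)^N\langle\lambda,Y_M(f^1,z-1)Y_M(h^1,w-1)v\rangle\\
&=(z-w)^N\langle\lambda,Y_M(h^1,w-1)Y_M(f^1,z-1)v\rangle.
\end{align*}
By the first expression, the coefficient of each power of $w-1$ is an element of $R$ with poles at $z=0,\infty$ of order bounded independently of $v$ and of that power. By the second, its pole at $z=1$ has order bounded independently of that power. So all these coefficients lie in one finite-dimensional subspace $E\subseteq R$. Symmetrically, the coefficients of the powers of $z-1$ lie in a finite-dimensional subspace $E'\subseteq R$. Hence $G\in E\otimes E'\subseteq R\otimes R$. Its poles at $0$ and $\infty$, in either variable, have order bounded independently of $v$.

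\emph{Step 2: stability.} Let $\pp\in\{0,\infty\}$, and let $y=w$ or $y=w^{-1}$ be the local coordinate at $\pp$. The series
\[
H=\langle Y_\pp(h,w)\lambda,\ Y_M(f^1,z-1)v\rangle
\]
lies in $\C[[z-1,y]][(z-1)^{-1},y^{-1}]$. By the second expression for $G$, the product $(z-w)^NH$ is the expansion of $G$ in this ring. Since $z-w$ is a unit there, $H$ is the expansion of $G/(z-w)^N$. Expand this rational function first in $y$. Each coefficient is an element of $R$ in the variable $z$, with poles at $0$ and $\infty$ of order bounded independently of $v$. Thus the coefficients of $Y_\pp(h,w)\lambda$ belong to $\cD(M)$. Moreover, for $\qq\in\{0,\infty\}$,
\begin{equation}\label{eq:twopoint}
\langle Y_\qq(f,z)Y_\pp(h,w)\lambda,v\rangle=\iota_{z=\qq}\,\iota_{w=\pp}\,\frac{G(z,w)}{(z-w)^N},
\end{equation}
where $\iota$ denotes Laurent expansion and $Y_\pp(h,w)$ is applied first.

\emph{Step 3: the axioms.} Exchanging $(f,z,\qq)$ with $(h,w,\pp)$ changes only the order of the two expansions in \eqref{eq:twopoint}. If $\pp\ne\qq$, this order is immaterial, because $z/w$ or $w/z$ is the product of the two local coordinates. So the two actions commute. If $\pp=\qq$, multiplying \eqref{eq:twopoint} by $(z-w)^N$ gives the expansion of $G$ for both orders. This is the first identity in \eqref{eq:LP}. Finally,
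\[
G(w+x,w)=x^NS_\lambda(Y[f,x]h;v)(w)\quad\text{in }R[[x]],
\]
since both sides have the same expansion at $w=1$, by \eqref{eq:LP} on $M$. Expanding at $w=\pp$ gives the second identity in \eqref{eq:LP}. By \eqref{eq:scalars}, these identities extend from $\cV$ to $K_\pp\otimes_R\cV=\widehat\cL_\pp$.
\end{proof}

\begin{remark}\label{rem:npoint}
The argument of Step 1 applies to any number of insertions. Let $F$ be a conformal block and $f_1,\dots,f_k\in\cV$. For large $N$, the series
\[
\prod_{i<j}(z_i-z_j)^N\,\langle u',Y(f_1^\infty,z_1)\cdots Y(f_k^\infty,z_k)F(v\otimes u)\rangle
\]
does not depend on the order of the fields. Placing the $i$-th field next to $F$ shows that the coefficients in the other variables lie in $R$ and have bounded poles at $z_i=0,1$. Placing it next to $u'$ bounds the pole at $\infty$. So the series lies in $R^{\otimes k}$. Consequently, the correlation functions of vectors of $V$ converge for $|z_1|>\dots>|z_k|>1$ to finite sums of terms $c_1(z_1)\cdots c_k(z_k)\prod_{i<j}(z_i-z_j)^{-N}$. Here each $c_i$ is a multivalued holomorphic function on $X$ of moderate growth.
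\end{remark}

\section{Fusion rules characterized by bimodules}\label{sec4}

\subsection{The bimodules \texorpdfstring{$A^{n,m}(M)$}{A(M)}}

We keep the weak $g_1$-twisted module $M$.

\begin{definition}
For $k,l\in\C$, let $\cV^{k,l}$ be the space of sections $f$ such that $f^\infty$ has only terms of degree $>k$ and $f^0$ has only terms of degree $<-l$. Put
\[
O_{k,l}(M)=\operatorname{span}\{f^1v\mid f\in\cV^{k,l},\ v\in M\},\qquad A_{k,l}(M)=M/O_{k,l}(M),
\]
and write $[v]_{k,l}$ for the class of $v$. For $0\le n,m\le\infty$, put
\[
A^{n,m}(M)=\bigoplus_{0\le k\le n,\ 0\le l\le m}A_{k,l}(M).
\]
\end{definition}

Let $\cD_{k,l}$ be the space of $\lambda\in\cD(M)$ such that $\lambda\xi=0$ for all $\xi\in\cL_\infty$ of degree $>k$, and $\eta\lambda=0$ for all $\eta\in\cL_0$ of degree $<-l$. It is zero if $k<0$ or $l<0$, because $t^{-1}\vac$ has degree $0$ and acts as the identity.

\begin{lemma}\label{lem:dual}
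As subspaces of $M^*$, we have $A_{k,l}(M)^*=\cD_{k,l}$.
\end{lemma}
\begin{proof}
By \eqref{eq:ressum}, elements of $\cD_{k,l}$ vanish on $O_{k,l}(M)$. Conversely, let $\lambda$ vanish on $O_{k,l}(M)$. Given $f\in\cV$, there is $N$ such that
\begin{equation}\label{eq:rj}
z^N(z-1)^{-2N-j}f\in\cV^{k,l}\qquad\text{for all }j\ge0.
\end{equation}
Hence $z^N(z-1)^{-2N}S_\lambda(f;v)$ is a polynomial in $(z-1)^{-1}$ for every $v$. This shows $\lambda\in\cD(M)$.

Let $\eta\in\cL_0$ have weight $p$ and degree $<-l$. By truncation, $\lambda$ is killed by the modes of weight $p$ in $\cL_0$ of sufficiently small degree, and by those in $\cL_\infty$ of sufficiently large degree. So Lemma~\ref{lem:RH}(ii) gives $f\in\cV^{k,l}$ with $f^0\lambda=\eta\lambda$ and $\lambda f^\infty=0$. Then \eqref{eq:ressum} gives $\eta\lambda=0$. The same argument with $0$ and $\infty$ exchanged gives $\lambda\xi=0$ for $\deg\xi>k$.
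\end{proof}

\begin{construction}\label{con:actions}
Let $\xi\in\cL_\infty$ and $\eta\in\cL_0$ have degree $d$. By Lemma~\ref{lem:RH}(ii), choose $f,h\in\cV$ such that $f^\infty-\xi$ and $h^\infty$ have only terms of degree $>k$, while $f^0$ and $h^0-\eta$ have only terms of degree $<-l$. Define
\[
\xi*[v]_{k-d,l}=[f^1v]_{k,l},\qquad [v]_{k,l+d}*\eta=-[h^1v]_{k,l}.
\]
\end{construction}

\begin{proposition}\label{prop:bimodule}
These operations are well defined and make $A^{\infty,\infty}(M)$ an $\cA_{g_3}$-$\cA_{g_2}$-bimodule. Hence $A^{n,m}(M)$ is an $A^n_{g_3}(V)$-$A^m_{g_2}(V)$-bimodule. If $f\in\cV$ has expansions $f^\infty=\sum_d\xi_d$ and $f^0=\sum_d\eta_d$ into terms of degree $d$, then
\begin{equation}\label{eq:decomp}
[f^1v]_{k,l}=\sum_d\xi_d*[v]_{k-d,l}-\sum_d[v]_{k,l+d}*\eta_d .
\end{equation}
\end{proposition}
\begin{proof}
Take $\xi,\eta,f,h$ as in Construction~\ref{con:actions}, and let $\lambda\in\cD_{k,l}$. By \eqref{eq:ressum},
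\[
\langle\lambda,f^1v\rangle=\langle\lambda\xi,v\rangle,\qquad-\langle\lambda,h^1v\rangle=\langle\eta\lambda,v\rangle.
\]
By Lemma~\ref{lem:single} and the commutativity of the two actions, $\lambda\xi\in\cD_{k-d,l}$ and $\eta\lambda\in\cD_{k,l+d}$. By Lemma~\ref{lem:dual}, the right-hand sides therefore depend only on $[v]_{k-d,l}$ and $[v]_{k,l+d}$, respectively. Since $\cD_{k,l}$ is the full dual of $A_{k,l}(M)$, the operations are well defined, and their transposes are $\lambda\mapsto\lambda\xi$ and $\lambda\mapsto\eta\lambda$.

By Theorem~\ref{thm:regular}, these transposes commute with each other and satisfy \eqref{eq:Jac}. As $\cD_{k,l}=0$ when an index is negative, the external direct sum $\bigoplus_{k,l\ge0}\cD_{k,l}$ satisfies the defining relations of $\cA_{g_3}$ on the right and of $\cA_{g_2}$ on the left. These relations are finite sums, so they pass to $A^{\infty,\infty}(M)$ by transposition. Finally, \eqref{eq:decomp} paired with $\lambda\in\cD_{k,l}$ is \eqref{eq:ressum}.
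\end{proof}

\begin{remark}\label{rem:classical}
Let $g_1=1$, and let $g_2=g$ have order $T$. Then $\cV^{0,0}$ is spanned by the sections
\[
z^{p-1+\delta_{r,0}+r/T}(z-1)^{-1-\delta_{r,0}-j}\,a\qquad(a\in V_p\cap V^{[r/T]},\ 0\le r<T,\ j\ge0).
\]
For $j=0$ they give the elements $a\circ_gv$ of \cite{JJ,GLZ1}. Those with $j>0$ give nothing new, as one sees by replacing $a$ with $L_{(-1)}a$ and inducting on $j$. For $r=0$ and $\xi=\eta=t^{p-1}a$, we may take $f=z^p(z-1)^{-1}a$ and $h=-z^{p-1}(z-1)^{-1}a$ in Construction~\ref{con:actions}. These give the usual products $a*_gv$ and $v*_ga$. Thus $A^{0,0}(M)$ is the bimodule $A_g(M)$ in \eqref{eq:GLZ}.
\end{remark}

\subsection{The Fusion Rules Theorem}

Let $M^1$ be weak and let $M^2,M^3$ be admissible. The space of \textbf{restricted conformal blocks of level $(n,m)$} is
\[
\Cfb^{n,m}(M^1,M^2,M^3)=\Hom_{A^n_{g_3}(V)}\Big(A^{n,m}(M^1)\otimes_{A^m_{g_2}(V)}M^2({\le}m),\ M^3({\le}n)\Big).
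\]
Explicitly, an element is a family of linear maps $F_{k,l}\colon A_{k,l}(M^1)\otimes M^2(l)\to M^3(k)$, for $0\le k\le n$ and $0\le l\le m$, such that
\begin{equation}\label{eq:compat}
F_{k,l}(\xi*[v]\otimes u)=\xi F_{k-d,l}([v]\otimes u),\qquad F_{k,l}([v]*\eta\otimes u)=F_{k,l+d}([v]\otimes\eta u)
\end{equation}
for all $\xi,\eta$ of degree $d$ for which the indices are in range. Let $\pr_k$ be the projection of $\widehat{M^3}$ onto $M^3(k)$.

\begin{theorem}\label{thm:restricted}
The formula $F_{k,l}([v]\otimes u)=\pr_kF(v\otimes u)$ defines a restriction map
\[
\pi^{n,m}\colon\Cfb(M^1,M^2,M^3)\longrightarrow\Cfb^{n,m}(M^1,M^2,M^3),
\]
and $\pi^{\infty,\infty}$ is an isomorphism. For all $n$ and $m$ there is an isomorphism
\[
\Cfb^{n,m}(M^1,M^2,M^3)\cong\Cfb(M^1,\Ind_mM^2,\Coind_nM^3),
\]
under which $\pi^{n,m}$ is composition with the canonical maps $\Ind_mM^2\to M^2$ and $M^3\to\Coind_nM^3$.
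\end{theorem}
\begin{proof}
With the notation of \eqref{eq:decomp}, condition \eqref{eq:block} says that, for all $k,l$ and $u\in M^2(l)$,
\begin{equation}\label{eq:components}
\pr_kF(f^1v\otimes u)=\sum_d\xi_d\,\pr_{k-d}F(v\otimes u)-\sum_d\pr_kF(v\otimes\eta_du).
\end{equation}
The terms $\xi_d$ with $d>k$ and $\eta_d$ with $d<-l$ do not contribute. Let $F$ be a conformal block. Taking $f\in\cV^{k,l}$ shows that $F_{k,l}$ is well defined. Taking the two sections of Construction~\ref{con:actions} gives \eqref{eq:compat}. Conversely, a family satisfying \eqref{eq:compat} with $n=m=\infty$ determines a unique linear map $F$. Applying $F_{k,l}(\,\cdot\otimes u)$ to \eqref{eq:decomp} gives \eqref{eq:components}. So $\pi^{\infty,\infty}$ is an isomorphism, and it is natural in $M^2$ and $M^3$.

By Proposition~\ref{prop:bimodule}, $A^{\infty,\infty}(M^1)$ is an $\cA_{g_3}$-$\cA_{g_2}$-bimodule, so
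\[
A^{\infty,\infty}(M^1)\otimes_{\cA_{g_2}}\Ind_mM^2=A^{\infty,m}(M^1)\otimes_{A^m_{g_2}(V)}M^2({\le}m).
\]
This is an admissible $g_3$-twisted module. By \eqref{eq:adj}, the $\cA_{g_3}$-homomorphisms from it to $\Coind_nM^3$ form the space $\Cfb^{n,m}(M^1,M^2,M^3)$. The identification is restriction to degrees $k\le n$ and $l\le m$, where the canonical maps are bijective. This proves the last assertion.
\end{proof}

The second main theorem now follows.

\begin{theorem}[Twisted Fusion Rules Theorem]\label{thm:FRT}
Let $V$ be a VOA, let $g_1,g_2$ be any automorphisms of $V$, and put $g_3=g_1g_2$. Let $M^i$ be a generalized $g_i$-twisted module for $i=1,2,3$. Then
\[
\Fusion\cong\Hom_{\cA_{g_3}}\big(A^{\infty,\infty}(M^1)\otimes_{\cA_{g_2}}M^2,\ M^3\big).
\]
If $M^2$ is $m$-induced and $M^3$ is $n$-coinduced, then \eqref{eq:main} holds. In particular, if $M^2$ and $(M^3)'$ are generalized Verma modules and $M^3$ has finite-dimensional weight spaces, then
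\begin{equation}\label{eq:level0}
\Fusion\cong\big(M^3(0)^*\otimes_{A^0_{g_3}(V)}A^{0,0}(M^1)\otimes_{A^0_{g_2}(V)}M^2(0)\big)^*.
\end{equation}
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:I=C} and~\ref{thm:restricted}.
\end{proof}

By Remark~\ref{rem:classical}, \eqref{eq:GLZ} is the case of \eqref{eq:level0} in which $g_1=1$ and $g_2$ has finite order. Recall that $V$ is \emph{$g$-rational} if every admissible $g$-twisted module is completely reducible.

\begin{corollary}\label{cor:rational}
If $V$ is $g_2$-rational and $g_3$-rational, then \eqref{eq:main} holds with $n=m=0$ for all irreducible generalized modules $M^2$ and $M^3$, graded so that their bottom levels are nonzero.
\end{corollary}
\begin{proof}
For such a module $M$, the map $\Ind_0M\to M$ is surjective and $M\to\Coind_0M$ is injective. The kernel of the first and the cokernel of the second split off as direct summands that vanish in degree $0$. Hence they are zero.
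\end{proof}

A strongly rational VOA is $g$-rational for every $g$ of finite order \cite{CM,ADJR}. For such $V$ the corollary thus applies to any $g_2$ and $g_3$ of finite order, even if they generate an infinite nonabelian group.

We close this subsection by showing that the hypotheses on $M^2$ and $M^3$ are the right ones.

\begin{proposition}\label{prop:sharp}
Let $g_1=1$, and let $M$ be an admissible $g_2$-twisted module. If $\pi^{\infty,m}$ is bijective on $\Cfb(V,M,W)$ for every admissible $W$, then $M$ is $m$-induced. If $\pi^{n,\infty}$ is bijective on $\Cfb(V,W,M)$ for every admissible $W$, then $M$ is $n$-coinduced.
\end{proposition}
\begin{proof}
For $g_1=1$, the space $\cV$ is spanned by the sections $(z-1)^jf$ with $f\in\cL(V,g_2)$. So the Jacobi identity of $W$ shows that $Y_W(\cdot,1)$ lies in $\Cfb(V,W,W)$. On $\vac\otimes W$ this block is the identity. We use the description of $\pi^{n,m}$ in Theorem~\ref{thm:restricted}.

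Let $\epsilon\colon\Ind_mM\to M$ be the canonical map. For $W=\Ind_mM$, the block $Y_W(\cdot,1)$ factors through $\epsilon$, so $\epsilon$ is injective. For $W=\operatorname{coker}\epsilon$, the block $Y_W(\cdot,1)$ composed with $M\to W$ restricts to zero, so $W=0$.

Now let $\epsilon\colon M\to\Coind_nM$ be the canonical map. For $W=\Coind_nM$, the block $Y_W(\cdot,1)$ factors through $\epsilon$, so $\epsilon$ is surjective. For $W=\ker\epsilon$, the block $Y_W(\cdot,1)$ composed with $W\to M$ restricts to zero, so $W=0$.
\end{proof}

\subsection{The finiteness of fusion rules and tensor products}\label{sec:finite}

In this subsection $V$ is $C_2$-cofinite and of CFT-type, so that $V=\bigoplus_{p\ge0}V_p$ and $V_0=\C\vac$. Fix $p_0$ such that $V_p\subseteq C_2(V)$ for $p>p_0$. The next lemma is close to Tan's cofiniteness theorem for twisted modules (see the account in \cite{H26}), and its proof uses the nilpotency argument familiar from \cite{Ara}. We need a form that applies to arbitrary spaces of sections.

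\begin{lemma}\label{lem:cofinite}
Let $M$ be a finitely generated weak $g$-twisted module, and put $\widehat\cL=\C((t))\otimes_{\C[t^{\pm1}]}\cL(V,g)$.
\begin{enumerate}
\item[(i)] For $1\le p\le p_0$, let $\cX_p$ be a subspace of the weight $p$ part of $\widehat\cL$. Suppose that, for every $d$, it has finite codimension modulo the series having only terms of degree $<d$. Then $\sum_p\cX_pM$ has finite codimension in $M$.
\item[(ii)] $M$ is a generalized module, and $\bigoplus_{\nu'\le\nu}M_{\nu'}$ is finite-dimensional for every $\nu$.
\item[(iii)] $M'$ consists of those $\mu\in M^*$ with $\mu Y_M(f,z)\in M^*((z^{-1}))$ for all $f\in\cL(V,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be a finite-dimensional generating subspace. Let $\cF_sM$ be spanned by the vectors $f_1\cdots f_ru$ with $u\in E$, where the weights of the modes $f_i$ have sum at most $s$. A mode $f$ of weight $p$ induces an operator $\sigma(f)$ on $\gr M$ that raises the filtration index by $p$.

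If $f$ and $h$ have weights $p$ and $q$, then $[f,h]=f_{[0]}h$ involves only weights $<p+q$. So the operators $\sigma(f)$ generate a commutative algebra $C$, and $\gr M=C\cdot E$. For each weight, the modes of sufficiently small degree kill $E$ and hence have $\sigma(f)=0$. Therefore $\Sigma(f)=\sum_i\sigma(t^if)z^{-i-1}$ lies in $C((z))$. Comparing top weights in \eqref{eq:product} and \eqref{eq:Jac} for $n=-1$ and $n=-2$ gives
\[
\Sigma(f_{(-1)}h)=\Sigma(f)\Sigma(h),\qquad\Sigma(f_{(-2)}h)=0 .
\]
Since $t^{\alpha+\beta+\cN}(a_{(-2)}b)=(t^{\alpha+\cN}a)_{(-2)}(t^{\beta+\cN}b)$, the second identity shows that $\sigma$ vanishes in weights $>p_0$. The first then gives $\Sigma(f)^{p_0+1}=0$ for $f$ of positive weight. Reducing modulo the prime ideals of $C$, we see that $\sigma(f)$ is nilpotent. Modes of weight $0$ are scalars.

(i) The quotient of $C$ by the ideal generated by all $\sigma(\cX_p)$ is generated by finitely many nilpotent elements, so it is finite-dimensional. The space $\gr(M/\sum_p\cX_pM)$ is a quotient of a finitely generated module over this algebra.

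(ii) Let $M^{(d)}\subseteq M$ be spanned by the products of modes of total degree $d$ applied to $E$. The external direct sum $\widetilde M=\bigoplus_dM^{(d)}$ is a $\C$-graded weak module generated by $E$, and it maps onto $M$. Apply the preceding discussion to $\widetilde M$. Choose a homogeneous basis of the modes of weights $1,\dots,p_0$. For each $d$, only finitely many basis elements of degree $\le d$ have $\sigma(f)\ne0$, and each of these $\sigma(f)$ is nilpotent. Hence only finitely many nonzero monomials in the $\sigma(f)$ have degree $\le d$, and $\bigoplus_{d'\le d}M^{(d')}$ is finite-dimensional. The operator $\Lz$ preserves each $M^{(d)}$. By \eqref{eq:L0}, the eigenvalues of $\Lz-d$ on it are among those of $\Lz$ on $M^{(0)}$. This proves (ii).

(iii) Elements of $M'$ have the stated property. Conversely, such a $\mu$ vanishes on $\sum_p\cX_pM$, where $\cX_p$ is spanned by the modes of weight $p$ and degree greater than a suitable constant. This subspace is $\Lz$-stable and has finite codimension by (i). It therefore contains all but finitely many $M_\nu$.
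\end{proof}

\begin{theorem}\label{thm:finite}
Let $V$ be $C_2$-cofinite and of CFT-type, and let $g_1,g_2$ be arbitrary.
\begin{enumerate}
\item[(i)] If $M^1$ is finitely generated, every $A_{k,l}(M^1)$ is finite-dimensional.
\item[(ii)] For each $g\in\Aut(V)$ there are $c_g\in\C$ and $0\le m_g<\infty$ with the following property. Every weak $g$-twisted module is a generalized module with weights $\ge c_g$, and with the grading $M(l)=M_{c_g+l}$ it is $m_g$-induced and $m_g$-coinduced. Hence \eqref{eq:main} holds with $(n,m)=(m_{g_3},m_{g_2})$ for all weak modules.
\item[(iii)] If $M^1$ and $M^2$ are finitely generated, there is a finitely generated $g_3$-twisted module $M^1\boxtimes M^2$ such that
\[
\Fusion\cong\Hom_V(M^1\boxtimes M^2,M^3),
\]
naturally in the weak module $M^3$. In particular, the fusion rules among finitely generated twisted modules are finite.
\end{enumerate}
\end{theorem}
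\begin{proof}
(i) Let $\cX_p=\{f^1\mid f\in\cV_p\cap\cV^{k,l}\}$. The functions $z^N(z-1)^{-2N-j}$, $j\ge0$, span a complement of $(z-1)^{1-2N}\C[[z-1]]$ in $K_1$. Applying \eqref{eq:rj} to the basis of Lemma~\ref{lem:RH}(i) shows that $\cX_p$ satisfies the hypothesis of Lemma~\ref{lem:cofinite}(i).

(ii) By Lemma~\ref{lem:cofinite}(ii) for the cyclic module $\cA_ge_0$, the element $\Lz$ of $A^0_g(V)$ is annihilated by a nonconstant polynomial. Let $H$ be its finite set of roots, and put $c=c_g=\min H$ and $m=m_g=\max H-c$. A nonzero finitely generated weak module has a lowest weight. The corresponding weight space is an $A^0_g(V)$-module, so that weight lies in $H$. Thus every weak module is a generalized module with weights $\ge c$, and every nonzero weak module has a weight in $H$.

An admissible module $W$ is now the direct sum, over $b\in\C$, of the submodules $W^{b}=\bigoplus_l\big(W(l)\cap W_{b+l}\big)$. Suppose $M=M^c$. The summands of $\Ind_mM$ and $\Coind_mM$ with $b\ne c$ vanish in degrees $\le m$, so they are zero. Hence the kernel or cokernel $W$ of either canonical map satisfies $W=W^c$ and $W({\le}m)=0$. It has no weight in $H$, and so $W=0$.

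(iii) Take $c$ and $H$ for $g=g_3$, and put $P=A^{\infty,\infty}(M^1)\otimes_{\cA_{g_2}}M^2$ and $M^1\boxtimes M^2=P^c$. Grade $M^3$ as in (ii). By Theorem~\ref{thm:FRT},
\[
\Fusion\cong\Hom_{\cA_{g_3}}(P,M^3)=\Hom_{\cA_{g_3}}(P^c,M^3)=\Hom_V(P^c,M^3),
\]
where the last equality holds because $V$-homomorphisms preserve weights. If $M^2$ is generated by finitely many $u_i\in M^2(l_i)$, then $P(k)=\sum_iA_{k,l_i}(M^1)\otimes u_i$ is finite-dimensional by (i). So $P^c$ has finite-dimensional weight spaces. It is generated by those with weights in $H$, since the quotient by the submodule they generate has no weight in $H$. Thus $P^c$ is finitely generated. If $M^3$ is finitely generated, its weight spaces are finite-dimensional by Lemma~\ref{lem:cofinite}(ii), and so is $\Hom_V(P^c,M^3)$.
\end{proof}

\section{Fusion rules among twisted modules over the affine and lattice VOAs of type \texorpdfstring{$A_1$}{A1}}\label{sec5}

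In this section $V$ is the simple affine VOA of $\mathfrak{sl}_2$ at a positive integral level $\ell$. It is $C_2$-cofinite and of CFT-type, and $\Aut(V)=PSL_2(\C)$. Every weak untwisted module is a direct sum of the integrable modules $L(j)$, $0\le j\le\ell$ \cite{DLM97}. By \cite{FZ}, the untwisted fusion rule $N_{j_1j_2}^{j_3}$ is $1$ if $j_1+j_2+j_3$ is even and
\[
|j_1-j_2|\le j_3\le\min(j_1+j_2,\ 2\ell-j_1-j_2),
\]
and it is $0$ otherwise. We reduce the twisted fusion rules to these numbers by a gauge transformation. This is a global form of Li's $\Delta$-operator \cite{Li97}, related to twisting by principal bundles \cite{FBZ}.

\subsection{The affine VOA case}

The operators $a_{(n)}$, for $a\in\mathfrak{sl}_2$ and $n\ge0$, give an action of $\mathfrak{sl}_2[[x]]$ on $V$ that integrates to $SL_2[[x]]$. Let $\cO$ be an algebra as in \eqref{eq:product} that is a domain. For $\gamma\in SL_2(\cO)$, let $\rho(\gamma)$ be the $\cO$-linear action of $\gamma(t+x)\in SL_2(\cO[[x]])$ on $V\otimes\cO$. Then $\rho$ is a group action, natural in $\cO$, that extends the action of $SL_2(\C)$.

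\begin{lemma}\label{lem:gauge}
Each $\rho(\gamma)$ is an automorphism of the vertex algebra $V\otimes\cO$. For $\delta\in SL_2(\C((t)))$, there is a linear automorphism $\Delta$ of $L(j)$ with $\Delta f\Delta^{-1}=\rho(\delta)f$ for all modes $f\in V\otimes\C((t))$. The same holds for $\C((t^{-1}))$ and the right module $L(j)'$.
\end{lemma}
\begin{proof}
We may pass to the fraction field, where $SL_2$ is generated by the elementary matrices $\exp(rb)$, with $r$ a scalar and $b\in\mathfrak{sl}_2$ a root vector. For these, $\rho(\exp(rb))=\exp((rb)_{[0]})$ is the exponential of a locally nilpotent derivation. This proves the first claim.

The operators $b_{(n)}$ commute with each other and are locally nilpotent on $L(j)$ and $L(j)'$. On the subspace that they generate from a given vector, only finitely many terms of the mode $rb$ act nontrivially. So this mode is locally nilpotent. Since $[rb,f]=(rb)_{[0]}f$, its exponential is the required $\Delta$.
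\end{proof}

Let $s\in SL_2(\C)$ have image $g\in\Aut(V)$. Write its Jordan decomposition as $s=e^{2\pi\iu S}e^{2\pi\iu U}$, with $S\in\mathfrak{sl}_2$ semisimple and $U\in\mathfrak{sl}_2$ nilpotent. Then $\gamma_s=t^Ut^S$ satisfies $\gamma_s(e^{2\pi\iu}t)=s\gamma_s(t)$. Hence $\rho(\gamma_s)$ is a $\C[t^{\pm1}]$-linear isomorphism from $V\otimes\C[t^{\pm1}]$ onto $\cL(V,g)$. Let $L(j)^s$ be the space $L(j)$ on which $\rho(\gamma_s)f$ acts as $f$. Then every weak $g$-twisted module is completely reducible, and the $L(j)^s$, $0\le j\le\ell$, are the irreducible ones. They are generalized modules by Lemma~\ref{lem:cofinite}(ii). By Lemma~\ref{lem:gauge}, $\gamma_s$ may be replaced by any element of $SL_2(\C[t^\C,\log t])$ with the same monodromy.

\begin{theorem}\label{thm:sl2}
For all $s_1,s_2\in SL_2(\C)$,
\[
N\binom{L(j_3)^{s_1s_2}}{L(j_1)^{s_1}\ \ L(j_2)^{s_2}}=N_{j_1j_2}^{j_3}.
\]
\end{theorem}
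\begin{proof}
Put $s_3=s_1s_2$ and $M^i=L(j_i)^{s_i}$. By Theorem~\ref{thm:I=C}, the fusion rule is the dimension of the space of trilinear forms on $(M^3)'\times M^1\times M^2$ satisfying \eqref{eq:block}. By Lemma~\ref{lem:cofinite}(iii), $(M^3)'=L(j_3)'$ as subspaces of $L(j_3)^*$.

The proof of Lemma~\ref{lem:RH}(i) applies to $\C^2$ with monodromies $s_1$ and $s_2$. It gives an invertible matrix $\gamma(z)$ of moderate growth with these monodromies. Its determinant is a unit of $R$, so after rescaling a column we may assume $\det\gamma=1$. Then $\rho(\gamma)$ maps $V\otimes R$ isomorphically onto $\cV$.

At the puncture $\pp$ carrying $M^i$, the matrix $\delta_i=\gamma_{s_i}^{-1}\gamma$ is single-valued and of moderate growth, so it lies in $SL_2(K_\pp)$. For $f\in V\otimes R$, the section $\rho(\gamma)f$ acts at $\pp$ as $\rho(\delta_i)f^\pp$ acts on $L(j_1)$, $L(j_2)$ or $L(j_3)'$. By Lemma~\ref{lem:gauge}, this action is conjugate to that of $f^\pp$ by an operator independent of $f$. The three operators identify our trilinear forms with the untwisted conformal blocks of $L(j_1),L(j_2),L(j_3)$.
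\end{proof}

\subsection{The rank one lattice VOA case}

For $\ell=1$, $V$ is the lattice VOA $V_L$ with $L=\Z\alpha$ and $(\alpha|\alpha)=2$. The operator $\rho(\operatorname{diag}(t^{1/2},t^{-1/2}))$ is Li's $\Delta(\alpha/2,t)$, which exchanges $L(0)=V_L$ and $L(1)=V_{L+\alpha/2}$ \cite{Li97}. Hence $L(1)^s\cong L(0)^{-s}$, and Theorem~\ref{thm:sl2} takes the following form.

\begin{corollary}
The irreducible twisted modules of $V_L$, for all automorphisms together, are the modules $M^s=L(0)^s$ with $s\in SL_2(\C)$. They satisfy $M^{s_1}\boxtimes M^{s_2}\cong M^{s_1s_2}$.
\end{corollary}

\begin{remark}
The $\theta$-twisted fusion rules computed in \cite[\S7.2]{GLZ1} are the case where $s_1=\pm1$ and $s_2$ has order four. Since $A_\theta(V_L)\cong\C\oplus\C$, Corollary~\ref{cor:rational} then gives $\dim A_\theta(V_{L+\alpha/2})=2$. This is obtained without an explicit twisted intertwining operator, as suggested in the closing remark of \cite{GLZ1}.
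\end{remark}

\end{document}
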